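# The Multi-Component Camassa-Holm Equations CH(n,k): Potential Conservation Laws of All Orders and Levels

Claude

*Autonomous unpublished manuscript*

**Abstract:** Euler, Euler and Wolf determined the first-order integrating factors, and the associated conservation laws, of the systems CH(2,1) and CH(2,2). We classify the conservation laws of CH($n,k$), for all $n,k\ge1$, when density and flux may depend on $x$, $t$, derivatives of any order and any finite tower of potentials. Besides the local laws given by two Riccati series there is exactly one further law. It is purely potential and requires at least $\lceil n/2\rceil$ potentials. Once all these laws have been given potentials, no conservation law remains. Admitting eigenfunctions of the Lax pair at $d$ nonzero spectral values adds exactly $3d$ laws. The purely potential law is written out for CH(1,1), CH(2,1) and CH(2,2).

## 1 Introduction

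A conservation law of a system in two independent variables defines a potential. The enlarged system may have new conservation laws, these define further potentials, and so on [1, 2]. Complete lists of such *potential conservation laws* are available for a few classes of equations, mostly linear or of diffusion type [1, 3]. For an integrable system the first step already offers infinitely many potentials, and it is not evident that the process ends.

Euler, Euler and Wolf [4] found all first-order integrating factors of the two-component Camassa-Holm systems CH(2,1) and CH(2,2). They pointed to higher orders, and to the larger family of Holm and Ivanov [5], as the next problems. Here we treat every CH($n,k$) with $n,k\geq 1$, and we remove both the bound on the order and the requirement of locality.

The local laws that we need come from the Riccati expansions of Ivanov [6]; for the Camassa-Holm equation see also Fisher and Schiff [7]. For that equation Reyes [8] constructed laws depending on pseudo-potentials, and Golovko et al. [9] constructed series of local and nonlocal cosymmetries. These papers produce conservation laws but do not show that no others exist. For the Korteweg-de Vries equation a Heisenberg algebra appears in the Wahlquist-Estabrook algebra [10], and Igonin and Manno [11] describe the higher-order analogues of that algebra up to a nilpotent ideal.

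Our method borrows two ideas. The first, due to Feigin and Frenkel [12], is to let a loop algebra act on the jet space and to compute conserved quantities by Lie algebra cohomology. The second is the relation between the central extension of that algebra and the tau function, as in Segal and Wilson [13].

Following [5, 6], put
$$Q=\tfrac14+\lambda q_1+\dots+\lambda^nq_n,\qquad U=u_0+\frac{u_1}{\lambda}+\dots+\frac{u_k}{\lambda^k},\qquad u_k=-\tfrac12 .$$
The Lax pair
$$\varphi_{xx}=Q\varphi,\qquad \varphi_t=-U\varphi_x+\tfrac12U_x\varphi \tag{1.1}$$
is compatible when
$$Q_t=L(U),\qquad L(G):=\tfrac12G_{xxx}-2QG_x-Q_xG. \tag{1.2}$$
The positive powers of $\lambda$ give $n$ evolution equations. The other powers state that $L(U)=O(\lambda)$. The left side of (1.3) below has $x$-derivative $-UL(U)$, so these conditions integrate to
$$U^2Q+\tfrac14U_x^2-\tfrac12UU_{xx}=\kappa^2+O(\lambda^{1-k}),\qquad \kappa=\sum_{j=0}^k\kappa_j\lambda^{-j},\quad \kappa_k=\tfrac14 . \tag{1.3}$$
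By CH($n,k$) we mean the evolution equations together with (1.3), for arbitrary fixed constants $\kappa_0,\dots,\kappa_{k-1}$. We work in the region $q_n\ne0$ and write $\varepsilon=\operatorname{sgn}q_n$.

For $(n,k)=(2,1)$, with $u_0=u$, $q_1=q$, $q_2=-\sigma\rho^2$ and $s=2\kappa_0$, we obtain
$$q_t+uq_x+2qu_x+\sigma\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad q=u-u_{xx}+s. \tag{1.4}$$
This is the first system of [4], with $\sigma_1=1$ and $\sigma\neq0$. For $(n,k)=(2,2)$, with $s_1=2\kappa_1$ and $s_2=s_1^2+2\kappa_0$, we obtain the second:
$$\begin{aligned}
&q_{1,t}+u_0q_{1,x}+2q_1u_{0,x}+u_1q_{2,x}+2q_2u_{1,x}=0,\qquad q_{2,t}+u_0q_{2,x}+2q_2u_{0,x}=0,\\
&q_1=u_1-u_{1,xx}+s_1,\qquad q_2=u_0-u_{0,xx}+3u_1^2-u_{1,x}^2-2u_1u_{1,xx}+4s_1u_1+s_2 .
\end{aligned}\tag{1.5}$$

## 2 General description

The constraints (1.3) can be solved successively for $u_{k-1,xx},\dots,u_{0,xx}$, and the evolution equations are solved for the $q_{i,t}$. These leading derivatives belong to different unknowns, so there are no integrability conditions. The infinitely prolonged system $E$ therefore has the coordinates
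$$x,\ t,\ D_x^lq_i,\ D_t^lu_j,\ D_t^lu_{j,x}\qquad(l\ge0,\ 1\le i\le n,\ 0\le j<k).$$
On $E$ and on its extensions, a *function* is real, smooth and depends on finitely many coordinates. All statements are local. We work on a box about an arbitrary point, obtained by restricting finitely many coordinates to intervals.

Write $df=D_xf\,dx+D_tf\,dt$. A conservation law $D_t\Phi^t+D_x\Phi^x=0$ is a closed form $\theta=\Phi^tdx-\Phi^xdt$. It is *trivial* if $\theta=df$, and laws are counted modulo trivial ones. The laws of $E$ are called *local*. We put $\mu=1/\lambda$. A prime denotes $\partial/\partial\lambda$, and $\operatorname{Res}$ is the coefficient of $\lambda^{-1}$.

### The Riccati laws

If $h_x+h^2=Q$, then for every $G$ the expression
$$T_h(G):=\tfrac12G_{xx}-hG_x+(h^2-Q)G=\big(\tfrac12G_x-hG\big)_x$$
satisfies
$$(D_x+2h)\,T_h(G)=L(G). \tag{2.1}$$

At $\lambda=\infty$ the equations
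$$R_x=-2ZR,\qquad Z_x=Q-\varepsilon\lambda^nR^2-Z^2 \tag{2.2}$$
determine recursively unique series $R=\sum_{j\ge0}r_j\mu^j$ and $Z=\sum_{j\ge0}z_j\mu^j$ with $r_0=|q_n|^{1/2}$. Both series $h=Z\pm\sqrt\varepsilon\,\lambda^{n/2}R$ satisfy $h_x+h^2=Q$. They have a pole at infinity, so $D_x+2h$ is injective on formal series in $\mu^{1/2}$.

Let $\partial$ be a derivation that commutes with $D_x$ and satisfies $\partial Q=L(G)$ for a Laurent polynomial $G$. Then (2.1) gives $\partial h=T_h(G)$, that is,
$$\partial R=-(GR)_x,\qquad \partial Z=\big(\tfrac12G_x-GZ\big)_x. \tag{2.3}$$
In particular $R_t+(UR)_x=0$.

At $\lambda=0$ the equation
$$h_t=\tfrac12U_{xx}-U_xh+U(h^2-Q) \tag{2.4}$$
determines recursively two power series $h_\pm=\pm\frac12+O(\lambda)$ whose coefficients are functions on $E$. By (1.2) and (2.4), the series $h_x+h^2-Q$ is annihilated by $D_t-2Uh+U_x$. It therefore vanishes, because $2Uh-U_x$ has a pole at $\lambda=0$.

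Put $H=\frac12(h_+-h_-)$ and $\bar h=\frac12(h_++h_-)$. Then $\bar h=-H_x/2H$ and $H_t+(UH)_x=0$. By (2.4), $(Uh-\frac12U_x)^2$ equals the left side of (1.3) plus $Uh_t$. Since $h_t=O(\lambda)$, we get $Uh_\pm-\frac12U_x=\mp\kappa+O(\lambda)$, or
$$UH=-\kappa+O(\lambda),\qquad \bar h=\frac{U_x}{2U}+O(\lambda^{k+1}). \tag{2.5}$$

We now introduce potentials $y=\sum_{j\ge0}y_j\mu^j$ and $v=\sum_{j\ge1}v_j\lambda^j$ by
$$dy=R\,(dx-U\,dt),\qquad dv=H\,(dx-U\,dt)-\tfrac12dx-\kappa\,dt. \tag{2.6}$$
The local laws $dy_j$ and $dv_j$ are the *Riccati laws*. We write $M^0$ for $E$ with all these potentials adjoined.

### The additional law

On $M^0$ define
$$w=-\operatorname{Res}\Big(2\kappa v'+\frac{U'U_x}{2U}\Big),\qquad \Theta=\varepsilon\sum_{0\le i<n/2}(n-2i)\,y_i\,dy_{n-i}+w\,dt. \tag{2.7}$$

**Lemma 1.** *The form $\Theta$ is closed, and $D_xw=-\operatorname{Res}U'Q=\sum_j j\,u_jq_j$.*

*Proof.* Let $\ell=U_x/U$. By (2.5),
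$$2\operatorname{Res}\kappa H'=-2\operatorname{Res}UHH'=\operatorname{Res}U'H^2 .$$
Since $H^2=Q-\bar h_x-\bar h^2$, (2.5) shows that this equals $\operatorname{Res}U'(Q-\frac12\ell_x-\frac14\ell^2)$. Moreover,
$$\operatorname{Res}U_x'\ell=-\operatorname{Res}U\ell\ell'=\tfrac12\operatorname{Res}U'\ell^2 .$$
Hence $\operatorname{Res}U'(\frac12\ell_x+\frac14\ell^2)=\frac12D_x\operatorname{Res}U'\ell$, which gives the formula for $D_xw$.

The differential of the sum in (2.7) is
$$\operatorname{Res}\varepsilon\lambda^n\,dy'\wedge dy=\operatorname{Res}(\varepsilon\lambda^nR^2U')\,dx\wedge dt=\operatorname{Res}(U'Q)\,dx\wedge dt,$$
because $\varepsilon\lambda^nR^2=Q+O(1)$ and $U'=O(\mu^2)$ at infinity. This cancels $d(w\,dt)$. ∎

Let $M$ be $M^0$ with one more potential $\tau$, where $d\tau=\Theta$.

We also admit eigenfunctions. Let $p(\lambda)$ be a real polynomial with $p(0)\ne0$. Adjoin a pair $\varphi=(\varphi_1,\varphi_2)$ with values in $\mathbb R[\lambda]/(p)$ that solves (1.1) modulo $p$ and has Wronskian $1$. Let $\Omega$ be the matrix with rows $\varphi$ and $\varphi_x$. This turns $M^0$ and $M$ into systems $M^0_p$ and $M_p$, with $M_1=M$. If $p$ has simple roots, we have adjoined a fundamental system of (1.1) at each root. The pseudo-potentials $\varphi_{a,x}/\varphi_a$ at these roots are then functions on $M_p$.

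**Theorem 1.** *Let $n,k\ge1$.*

(a) *The law $\Theta$ is nontrivial on $M^0$, and every conservation law of $M^0$ is equivalent to a constant multiple of $\Theta$.*

(b) *Every conservation law of $M$ is trivial.*

(c) *The conservation laws of $M_p$ form a space of dimension $3\deg p$, and all of them become trivial on $M_{p^2}$. If the roots of $p$ are real and simple, a basis consists of the following forms, taken at each root, with $1\le a\le b\le2$:*
$$Q'\varphi_a\varphi_b\,dx+\Big[\big(\tfrac12U_{xx}-UQ\big)'\varphi_a\varphi_b-\tfrac12U_x'(\varphi_a\varphi_b)_x+U'\varphi_{a,x}\varphi_{b,x}\Big]dt. \tag{2.8}$$

A *tower* is a system obtained from $E$ in finitely many steps, each of which adjoins a potential of a nontrivial law of the preceding system. A law of a tower is *purely potential* if it is not equivalent to a local law.

**Theorem 2.** *Let $n,k\ge 1$, and consider any tower over CH($n,k$).*

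(a) *Its potentials can be identified with functions on $M$.*

(b) *Every law of the tower that is not purely potential is equivalent to a finite linear combination of Riccati laws. For $E$ itself the Riccati laws form a basis.*

(c) *Modulo these, the laws of the tower form a space of dimension at most one. At most one step of the tower uses a purely potential law.*

(d) *A tower with a purely potential law has at least $\lceil n/2\rceil$ potentials. The bound is attained by the potentials $y_i$ with $i<n/2$, and the law is then*
$$\varepsilon\sum_{0\le i<n/2}(n-2i)\,y_i\,dy_{n-i}-t\,dw. \tag{2.9}$$

The form $dw$ is local, and (2.9) equals $\Theta-d(tw)$.

## 3 Action of the loop algebra on the potential systems

### Coordinates

Put
$$\psi=(2H)^{-1/2}\big(e^{x/2+v},\,-e^{-x/2-v}\big),$$
and let $\Psi$ be the matrix with rows $\psi$ and $\psi_x$. Then $\det\Psi=1$, the value of $\Psi$ at $\lambda=0$ depends only on $x$, and
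$$\psi_{xx}=Q\psi,\qquad \psi_t=-U\psi_x+\tfrac12U_x\psi+\psi a,\qquad a:=\operatorname{diag}(-\kappa,\kappa). \tag{3.1}$$

**Lemma 2.** *Coordinates on $M_p^0$ are given by $x$, $t$, all $y_j,r_j,z_j$, the coefficients of the positive powers of $\lambda$ in $h_+,h_-,v$, and local coordinates for $\Omega\in SL_2(\mathbb R[\lambda]/(p))$.*

*Proof.* The relation $Q-\varepsilon\lambda^nR^2=O(1)$ identifies $q_n,\dots,q_1$ with $r_0,\dots,r_{n-1}$. Give $r_j$ weight $j$ and $z_j$ weight $j+n/2$. By (2.2),
$$D_xr_j=-2r_0z_j+\cdots,\qquad D_xz_j=-2\varepsilon r_0r_{j+n}+\cdots,$$
where the dots contain only variables of lower weight than $z_j$ and $r_{j+n}$, respectively. So the passage from the $D_x^lq_i$ to the $r_j,z_j$ is triangular and invertible.

Let $h_{\pm,j}$ be the coefficient of $\lambda^j$ in $h_\pm$. For $1\le j\le k$, (2.5) gives
$$h_{\pm,j}=\pm u_{k-j}-u_{k-j,x}+\cdots,$$
where the dots involve only $u_i,u_{i,x}$ with $i>k-j$. For $j\geq 1$, (2.4) gives
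$$D_th_{\pm,j}=\mp\tfrac12h_{\pm,j+k}+\cdots,$$
where the dots involve only earlier coefficients and the $q_i$. So the $D_t^lu_j$ and $D_t^lu_{j,x}$ may be replaced by the $h_{\pm,j}$. ∎

Prescribing $h_\pm$ and $v$ modulo $\lambda^N$ is the same as prescribing the unimodular matrix $\Psi$ modulo $\lambda^N$, with its given value at $\lambda=0$. The *$N$-th truncation* has as coordinates $x$, $t$, $\Omega$, $\Psi\bmod\lambda^N$ and the $y_j,r_j,z_j$ with $j<N$. It also includes $\tau$ when that variable is present. A tangent vector is *vertical* if it annihilates $x$ and $t$.

### The vector fields

For $Y\in\mathfrak{sl}_2(\mathbb R((\lambda)))$, let $G_Y$ be the $(1,2)$ entry of $\Psi Y\Psi^{-1}$. It is quadratic in $\psi$, so $L(G_Y)=0$. Since $\psi Y$ solves the first equation of (3.1) and $Y$ is traceless,
$$\Psi Y\Psi^{-1}=\Pi(G_Y),\qquad \Pi(G):=\begin{pmatrix}-\frac12G_x&G\\ QG-\frac12G_{xx}&\frac12G_x\end{pmatrix}. \tag{3.2}$$
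Split $G_Y=U_Y+G_Y^+$, where $U_Y$ is a polynomial in $\mu$ and $G_Y^+=O(\lambda)$. Then $L(U_Y)=-L(G_Y^+)$ contains only the powers $\lambda,\dots,\lambda^n$. We may therefore define a vertical vector field $\delta_Y$ on $M_p^0$ by
$$\delta_YD_x^lQ=D_x^lL(U_Y),\qquad \delta_Yy=-U_YR,\qquad \delta_Y\Psi=\Pi(G_Y^+)\Psi,\qquad \delta_Y\Omega=-\Pi(U_Y)\Omega. \tag{3.3}$$

**Lemma 3.** *We have*
$$[D_x,\delta_Y]=0,\qquad[\delta_X,\delta_Y]=\delta_{[X,Y]},\qquad[D_t,\delta_Y]=\delta_{[a,Y]}. \tag{3.4}$$

*Proof.* Let $\alpha=\begin{pmatrix}0&1\\Q&0\end{pmatrix}$. The only nonzero entry of $D_x\Pi(G)+[\Pi(G),\alpha]$ is $-L(G)$, in position $(2,1)$. This gives the first relation on $\Psi$ and $\Omega$. On $y$ it follows from (2.3), and on the derivatives of $Q$ it holds by definition.

Put $\mathcal D_G=GD_x-\frac12G_x$ and $\{A,B\}=AB_x-A_xB$, so that $[\mathcal D_A,\mathcal D_B]=\mathcal D_{\{A,B\}}$. From $\psi Y=\mathcal D_{G_Y}\psi$ we get $G_{[X,Y]}=\{G_X,G_Y\}$. From $\delta_X\psi=\mathcal D_{G_X^+}\psi$ we get $\delta_XG_Y=\{G_X^+,G_Y\}$. Hence
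$$\delta_XG_Y-\delta_YG_X=G_{[X,Y]}+\{G_X^+,G_Y^+\}-\{U_X,U_Y\}.$$
Separating the powers of $\lambda$ gives
$$\begin{aligned}\delta_XU_Y-\delta_YU_X+\{U_X,U_Y\}&=U_{[X,Y]},\\ \delta_XG_Y^+-\delta_YG_X^+-\{G_X^+,G_Y^+\}&=G^+_{[X,Y]}.\end{aligned}$$
The first identity is the bracket relation on $y$ and $\varphi$. The second is that relation on $\psi$, and hence on $Q=\psi_{1,xx}/\psi_1$.

Finally, $G_a=-\kappa/H$, so $U_a=U$ by (2.5). Comparing (3.3) with (1.1), (1.2), (2.6) and (3.1) gives $D_t=\partial/\partial t+\delta_a$. The coefficients of $\delta_Y$ do not contain $t$, and the third relation follows. ∎

Fix a point $m$ and put $J(Y)=(G_Y,G_{Y,x},G_{Y,xx})|_m$. By (3.2), $J$ is a linear bijection onto $\mathbb R((\lambda))^3$. For $f\in\mathbb R[\mu]$ set
$$\mathfrak k(f)=\{Y: J(Y)\in(f\,\mathbb R[\mu])^3\}.$$
Let $P(\mu)=\mu^{\deg p}p(1/\mu)$, so that $P(0)\neq0$.

**Lemma 4.** *The map $Y\mapsto\delta_Y|_m$ is onto the vertical tangent space of the $N$-th truncation of $M_p^0$. Its kernel is*
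$$\mathfrak k(\mu^NP)\oplus\lambda^N\mathfrak{sl}_2(\mathbb R[[\lambda]]).$$
*Moreover, $[\mathfrak k(f),\mathfrak k(f)]\supset\mathfrak k(\mu^{3n}f^2)$.*

*Proof.* By (2.3),
$$\delta_Yy=-U_YR,\qquad \delta_YR=-U_{Y,x}R-U_YR_x,\qquad \delta_YZ=\tfrac12U_{Y,xx}-U_{Y,x}Z-U_YZ_x. \tag{3.5}$$
Modulo $\mu^N$, this is an invertible triangular function of $(U_Y,U_{Y,x},U_{Y,xx})\bmod\mu^N$. Likewise $\delta_Y\Omega$ is an invertible function of the same triple modulo $P$. Also, $\delta_Y\Psi\bmod\lambda^N$ is an invertible function of the positive part of $J(Y)$ modulo $\lambda^N$. Since $\mu^N$ and $P$ are coprime, the Chinese remainder theorem gives the first two assertions.

The entries of $\Pi(G_Y)$ and of $J(Y)$ are linear in each other, with coefficients that are polynomials in $\lambda$ of degree at most $n$. So, after conjugation by $\Psi(m)$, the space $\mathfrak k(f)$ contains $\mathfrak{sl}_2\otimes\mu^nf\,\mathbb R[\mu]$. The commutators of this algebra span $\mathfrak{sl}_2\otimes\mu^{2n}f^2\,\mathbb R[\mu]$, which contains the conjugate of $\mathfrak k(\mu^{3n}f^2)$. ∎

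### Two properties of $D_x$

Let $\mathcal F_N$ be the algebra of functions that do not depend on $y_j,r_j,z_j$ for $j\ge N$. No restriction is placed on the other coordinates. By (2.2), (3.3) and (3.5),
$$\delta_Y\mathcal F_N\subset\mathcal F_{N+n}\qquad\text{for all }Y\text{ and all }N>n. \tag{3.6}$$

**Lemma 5.** *On $M_p^0$ or $M_p$, if $N>n$ and $D_xf\in\mathcal F_N$, then $f\in\mathcal F_{2N+n}$.*

*Proof.* For a series $\gamma=O(\mu^N)$ whose coefficients are functions, define two vector fields by
$$A(\gamma):\ R\mapsto\gamma;\qquad\qquad B(\gamma):\ Z\mapsto\gamma,\quad y\mapsto-\frac{\varepsilon\mu^n\gamma}{2R}.$$
They vanish on all other coordinates, and they annihilate $\mathcal F_N$. This algebra contains $D_xf$, the $q_i$, $D_x\tau$ and the entries of $D_x\Psi$ and $D_x\Omega$. From $D_xy=R$ and (2.2) we find, for $j\geq N$,
$$\begin{aligned}[A(\mu^{j+n}),D_x]&=A(-2Z\mu^{j+n})+B(-2\varepsilon R\mu^j),\\ [B(\mu^j),D_x]&=A(-2R\mu^j)+B(-2Z\mu^j).\end{aligned}$$

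Suppose that $A(\mu^l)f=B(\mu^l)f=0$ for all $l>j$; this holds when $j$ is large. Applied to $f$, the first identity gives $r_0B(\mu^j)f=0$. The second then gives $r_0A(\mu^j)f=0$. By descending induction, $A(\mu^j)f=B(\mu^j)f=0$ for all $j\ge N$.

The commutator $[A(\mu^i),B(\mu^j)]$ acts only on $y$, which it sends to $\varepsilon\mu^{n+i+j}/2R^2$. Hence $f$ does not depend on $y_l$ for $l\ge2N+n$. It follows that $f$ does not depend on $r_j,z_j$ for $j\ge2N$. ∎

**Lemma 6.** *On $M_p^0$ or $M_p$, if $D_xf=0$, then $f$ is a function of $t$. In particular, $df=0$ only for constant $f$. Moreover, $\Theta$ is nontrivial on $M_p^0$.*

*Proof.* First let $f$ be a function on the $N$-th truncation of $M_p^0$. By (3.3) and (3.5),
$$\delta_Yf=\operatorname{Res}\big(\Gamma_0G_Y+\Gamma_1G_{Y,x}+\Gamma_2G_{Y,xx}\big),$$
where the $\Gamma_i$ are Laurent series in $\lambda$ whose coefficients are functions independent of $Y$. At each point this expression vanishes on $\mathfrak k(\mu^NP)$. So the $P\Gamma_i$ are Laurent polynomials.

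Apply $D_x$, and use $D_x\delta_Yf=0$ and $L(G_Y)=0$. Since $J(Y)$ is arbitrary at each point, we obtain
$$\Gamma_1=-\Gamma_{2,x},\qquad\Gamma_0=\Gamma_{2,xx}-4Q\Gamma_2,\qquad L(\Gamma_2)=0.$$
Thus $G=P\Gamma_2$ is a Laurent polynomial with $L(G)=0$. By (2.1), $T_h(G)=0$ for both series $h=Z\pm\sqrt\varepsilon\lambda^{n/2}R$. Subtracting the two equations gives $G_x=2ZG$.

Both $G$ and $G_x$ involve only finitely many coordinates. Differentiating with respect to $z_j$ for large $j$ therefore gives $G=0$. Hence $\delta_Yf=0$ for all $Y$. By Lemma 4, $f=f(x,t)$, and so $f=f(t)$.

Next, suppose that a function $g$ on $M_p^0$ satisfies
$$D_xg=\varepsilon\sum_{i<n/2}(n-2i)y_ir_{n-i}, \tag{3.7}$$
where the right side is the $dx$-component of $\Theta$. The fields $\partial/\partial y_j$ commute with $D_x$. By the first part, $\partial g/\partial y_0-\varepsilon ny_n$ and $\partial g/\partial y_n$ are functions of $t$. This contradicts the equality of mixed derivatives. So (3.7) has no solution, and $\Theta$ is nontrivial.

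Finally, let $D_xf=0$ on $M_p$. If $\partial f/\partial\tau\ne0$ at some point, the level set of $f$ through that point is locally a graph $\tau=g$, and $g$ solves (3.7). Thus $f$ is independent of $\tau$, and the first part applies. ∎

## 4 Conservation laws of the potential systems

Let $\mathfrak g=\mathfrak{sl}_2(\mathbb R((\lambda)))\oplus\mathbb RK$, with $K$ central and
$$[X,Y]=XY-YX+\operatorname{Res}\operatorname{tr}(X'Y)\,K .$$
Put $\mathfrak g_N=\lambda^N\mathfrak{sl}_2(\mathbb R[[\lambda]])$, and let $\mathfrak s$ be the subalgebra spanned by $K$ and the Laurent polynomials. We use the following theorem of Garland [14]; see also Kassel [15].

> The algebra $\mathfrak s$ is the universal central extension of $\mathfrak{sl}_2(\mathbb R[\lambda,\lambda^{-1}])$. In particular, $[\mathfrak s,\mathfrak s]=\mathfrak s$ and every central extension of $\mathfrak s$ splits.

Call an action $Y\mapsto\delta_Y$ of $\mathfrak g$ by vertical vector fields on $M^0$ or $M_p$ *admissible* if it has three properties:

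- the relations (3.4) hold;
- the inclusion (3.6) holds for all large $N$;
- each function is annihilated by some $\mathfrak g_N$.

On $M^0$ the action (3.3), with $\delta_K=0$, is admissible.

**Lemma 7.** *Let $\theta=\theta^1dx+\theta^2dt$ be a conservation law of a system with an admissible action. There is a linear map $b$ from $\mathfrak g$ to functions such that*
$$\delta_Xb(Y)-\delta_Yb(X)=b([X,Y]), \tag{4.1}$$
$$D_xb(Y)=\delta_Y\theta^1,\qquad D_tb(Y)=\delta_Y\theta^2+b([a,Y]). \tag{4.2}$$
*For some $N$, the map $b$ vanishes on $\mathfrak g_N$ and takes all its values in $\mathcal F_N$.*

*Proof.* Let $\mathfrak a$ be the set of $Y$ for which $\delta_Y\theta^1$ is a total $x$-derivative. It contains some $\mathfrak g_N$. If $\delta_X\theta^1=D_xf$ and $\delta_Y\theta^1=D_xg$, then (3.4) and $D_t\theta^1=D_x\theta^2$ give
$$\delta_{[X,Y]}\theta^1=D_x(\delta_Xg-\delta_Yf),\qquad \delta_{[a,Y]}\theta^1=D_x(D_tg-\delta_Y\theta^2).$$
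So $\mathfrak a$ is a subalgebra that is stable under $\operatorname{ad}a$. On the two off-diagonal entries $\operatorname{ad}a$ acts as multiplication by $\mp2\kappa$, which has a pole of order $k\geq1$. By descending induction on the power of $\lambda$, $\mathfrak a$ contains all off-diagonal Laurent polynomials. These generate $\mathfrak s$, so $\mathfrak a=\mathfrak g$.

The pairs $(Y,f)$ with $Y\in\mathfrak s$ and $D_xf=\delta_Y\theta^1$ form a Lie algebra under the bracket
$$[(X,f),(Y,g)]=([X,Y],\,\delta_Xg-\delta_Yf).$$
It projects onto $\mathfrak s$. By Lemma 6 the kernel consists of the functions of $t$, so it is central. A splitting $Y\mapsto(Y,b(Y))$ gives (4.1) and the first equation of (4.2) on $\mathfrak s$.

Choose $N$ so that $\mathfrak g_N$ annihilates $\theta^1$ and $b(X)$ for all constant matrices $X$. For $Y\in\mathfrak s\cap\mathfrak g_N$, the function $b(Y)$ depends only on $t$. Then (4.1) gives $b([X,Y])=0$ for constant $X$, and such commutators span $\mathfrak s\cap\mathfrak g_N$. We can therefore extend $b$ to $\mathfrak g$ by setting it to zero on $\mathfrak g_N$. The two identities persist, because none of their terms changes when $X$ and $Y$ are truncated at a high enough power of $\lambda$.

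Now put
$$e(Y)=D_tb(Y)-b([a,Y])-\delta_Y\theta^2 .$$
By (3.4), $D_xe(Y)=0$, and $e$ satisfies the identity (4.1). Its values are functions of $t$, so it vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$. This proves the second equation of (4.2).

Finally, by (3.6) all the functions $\delta_Y\theta^1$ lie in a single $\mathcal F_N$. By Lemma 5 the same is true of the $b(Y)$. ∎

**Lemma 8.** (i) *On $M^0$ the function $b(K)$ is constant. If it is zero, then $\theta$ is trivial.*

(ii) *Suppose that (3.3) has been extended to admissible actions on $M_p$ and $M_{p^2}$ in which $\delta_Y\tau$ is the same function on $M^0$ for both, and $\delta_K$ is a nonzero constant multiple of $\partial/\partial\tau$. Then every conservation law of $M_p$ is trivial on $M_{p^2}$.*

*Proof.* We prove (ii) first. Choose $N_1$ so that all the functions $b(Y)$ and $\delta_Y\tau$ lie in $\mathcal F_{N_1}$. Fix a point $m$ of $M_p$. For a matrix $Y$, let $\hat Y$ be the unique element $Y+cK$ such that $\delta_{\hat Y}\tau=0$ at $m$.

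If $Y\in\mathfrak k(\mu^{N_1}P)$, then by Lemma 4 the vector $\delta_{\hat Y}|_m$ annihilates $\mathcal F_{N_1}$. For two such matrices $X,Y$, the relations (4.1) and (3.4) give
$$b([\hat X,\hat Y])(m)=0,\qquad(\delta_{[\hat X,\hat Y]}\tau)(m)=0.$$
By the second equation, $[\hat X,\hat Y]$ is the hat of $XY-YX$. The last assertion of Lemma 4 now shows that
$$b(\hat Y)(m)=0\qquad\text{for all }Y\in\mathfrak k(\mu^NP^2),\quad N\ge2N_1+3n. \tag{4.3}$$
Take $N$ so large that, in addition, $b(Y)$ and $\delta_Y\tau$ vanish for $Y\in\mathfrak g_N$. This choice does not depend on $m$.

At each point of $M_{p^2}$ over $m$, Lemma 4 shows that $\mathfrak g$ maps onto the vertical tangent space of the $N$-th truncation. The kernel is spanned by $\mathfrak g_N$ and the elements $\hat Y$ in (4.3), so $b(\cdot)(m)$ vanishes on it. Hence there is a unique vertical 1-form $\beta$, involving only the differentials of the coordinates of this truncation, such that
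$$\beta(\delta_Y)=b(Y)\qquad\text{for all }Y\in\mathfrak g.$$
Its coefficients are functions in our sense, since finitely many of the $\delta_Y$ form a frame of the truncation near any given point.

By (4.1), the exterior derivative of $\beta$ vanishes on every pair $\delta_X,\delta_Y$. These fields span the vertical tangent space of every truncation, so $\beta$ is closed for fixed $x$ and $t$. The finite-dimensional Poincaré lemma, with $x,t$ as parameters, gives a function $f$ with $\delta_Yf=b(Y)$ for all $Y$. By (3.4) and (4.2),
$$\delta_Y(\theta^1-D_xf)=0,\qquad\delta_Y(\theta^2-D_tf)=0.$$
So $\theta-df$ is a closed form whose coefficients depend only on $x$ and $t$, and it is exact.

In case (i) we have $\delta_K=0$, so (4.2) gives $d\,b(K)=0$. If the constant $b(K)$ is zero, then $b$ descends to $\mathfrak{sl}_2(\mathbb R((\lambda)))$. The argument above then applies with $p=1$, omitting $\tau$, $K$ and the hats. ∎

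**Proof of Theorem 1.** Let $b_\Theta$ be the map that Lemma 7 assigns to $\Theta$ on $M^0$. Since $\Theta$ is nontrivial, Lemma 8(i) gives $b_\Theta(K)\ne0$. Given a law $\theta$ of $M^0$ with map $b$, put $c=b(K)/b_\Theta(K)$. The map $b-cb_\Theta$ belongs to $\theta-c\Theta$ and vanishes at $K$. So $\theta-c\Theta$ is trivial, which proves (a).

Extend (3.3) to $M_p$ by setting $\delta_Y\tau=b_\Theta(Y)$. The identities (4.1) and (4.2) for $b_\Theta$ are exactly the relations (3.4) applied to $\tau$. With the last assertion of Lemma 7, this shows that the action is admissible. Also $\delta_K=b_\Theta(K)\,\partial/\partial\tau$. By Lemma 8(ii), every law of $M_p$ is trivial on $M_{p^2}$. The case $p=1$ is (b).

The fibres of $M_{p^2}\to M_p$ are the orbits of the abelian group
$$\Omega\mapsto\Omega(1+pC),\qquad C\in\mathfrak{sl}_2(\mathbb R[\lambda]/(p)).$$
This group has dimension $3\deg p$ and commutes with $D_x$ and $D_t$. If $\theta=df$ is a law of $M_p$, the derivatives of $f$ along the group are constant by Lemma 6. They all vanish exactly when $\theta$ is trivial on $M_p$. Conversely, each linear coordinate on the fibres has constant derivatives along the group, so its differential is a law of $M_p$. This gives the dimension.

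At simple real roots of $p$, the functions $\varphi_a\varphi_{b,x}'-\varphi_{a,x}\varphi_b'$ are such linear coordinates. By (1.1) their differentials are the forms (2.8). ∎

**Proof of Theorem 2.** Set $\kappa_j=0$ for $j>k$. On $M$, regarded as $E$ with the additional coordinates $y_i,v_j,\tau$, consider $\partial_\tau$ and the vector fields
$$W_i=\partial_{y_i}+\varepsilon(n-2i)y_{n-i}\partial_\tau\quad(i<n/2),\qquad W_i=\partial_{y_i}\quad(i\ge n/2),$$
$$V_j=\partial_{v_j}-2j\kappa_jt\,\partial_\tau .$$
By (2.7) they commute with $D_x$ and $D_t$. They form a frame along the fibres of $M\to E$. Their span $\mathfrak d$ is the direct sum of a Heisenberg algebra and an abelian algebra, the only nonzero brackets being
$$[W_{n-i},W_i]=\varepsilon(n-2i)\,\partial_\tau,\qquad 0\le i<n/2. \tag{4.4}$$

We prove the following claim by induction on $l$. The potentials of a tower with $l$ steps are functions on $M$, independent over $E$, and the functions on the tower are exactly those annihilated by a subalgebra $\mathfrak h\subset\mathfrak d$ of codimension $l$. For $l=0$ take $\mathfrak h=\mathfrak d$. At each stage $\mathfrak h$ contains all but finitely many of the $W_i$ and $V_j$, so the argument takes place in finitely many variables.

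Let $\theta$ be a law of such a tower. By Theorem 1(b), $\theta=df$ on $M$. For $\xi\in\mathfrak h$ we have $d(\xi f)=0$, so $\nu(\xi):=\xi f$ is constant. The linear functional $\nu$ vanishes on $[\mathfrak h,\mathfrak h]$ and on all but finitely many of the $W_i,V_j$. It is zero exactly when $\theta$ is trivial on the tower. If $\nu\ne0$, then $f$ is independent of the earlier variables, and the claim holds for the next step with the subalgebra $\ker\nu$. This proves (a).

For $l=0$, (4.4) shows that $\nu(\partial_\tau)=0$. The functionals with this property are realised, each exactly once, by the finite linear combinations of the $y_i$ and $v_j$. So the Riccati laws form a basis of the local laws.

For a general tower, $\nu$ extends to such a functional on $\mathfrak d$ unless $\partial_\tau\in\mathfrak h$ and $\nu(\partial_\tau)\neq0$. This exceptional condition therefore characterises the purely potential laws. It gives (b) and the dimension bound in (c). After a step that uses a purely potential law, the subalgebra no longer contains $\partial_\tau$. This gives the rest of (c).

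If $\nu(\partial_\tau)\ne0$, then $\mathfrak h$ is abelian. The skew form (4.4) has rank $2\lceil n/2\rceil$, so an abelian subalgebra has codimension at least $\lceil n/2\rceil$. Finally, the law (2.9) involves only the potentials $y_i$ with $i<n/2$. Its potential is $\tau-tw$, for which $\nu(\partial_\tau)=1$. This proves (d). ∎

## 5 Conservation laws for CH(1,1), CH(2,1) and CH(2,2)

For a system in Cauchy-Kovalevskaya form, the integrating factors correspond one-to-one to the conservation laws modulo trivial ones [16]. Theorem 2(b) thus determines the integrating factors of every order for the systems (1.4) and (1.5) studied in [4]. The laws found there span $dy_0,dy_1,dv_1,dv_2$ for (1.4). For (1.5) they span these four together with $dv_3$, once the radicand in [4] is read as $-q_2$.

For $n\le2$ a single potential suffices for the purely potential law. In this section we write $r=|q_n|^{1/2}$, and $y$ stands for $y_0$, so that
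$$y_x=r,\qquad y_t=-u_0r.$$
We also put
$$I=\tfrac14-r^{1/2}\big(r^{-1/2}\big)_{xx}.$$
By (2.2), $2\varepsilon r_1=I/r$ when $n=1$. When $n=2$,
$$2\varepsilon r_1=\frac{q_1}{r},\qquad 4\varepsilon r_2=C:=\frac{2I}{r}-\frac{\varepsilon q_1^2}{2r^3}.$$
Each law below is twice (2.9), up to a trivial law. It is the counterpart of the centre-of-mass law of the Korteweg-de Vries equation, with $y$ in place of $x$.

**Special Case 1: CH(1,1).** For the Camassa-Holm equation $q_t+uq_x+2qu_x=0$, with $q=u-u_{xx}+s$,
$$\begin{aligned}\Phi^t&=\frac{yI}{r}+tq,\\ \Phi^x&=y\Big(\frac{uI}{r}-\varepsilon r\Big)+t\Big(2su+\tfrac32u^2-uu_{xx}-\tfrac12u_x^2\Big).\end{aligned}$$

**Special Case 2: CH(2,1).** For (1.4) we have $r=|\sigma|^{1/2}|\rho|$ and $\varepsilon=-\operatorname{sgn}\sigma$, and
$$\begin{aligned}\Phi^t&=yC+tq,\\ \Phi^x&=y\Big(uC-\frac qr\Big)+t\Big(2su+\tfrac12\sigma\rho^2+\tfrac32u^2-uu_{xx}-\tfrac12u_x^2\Big).\end{aligned}$$

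**Special Case 3: CH(2,2).** For (1.5),
$$\begin{aligned}\Phi^t&=yC+2t\,(q_2-u_1q_1),\\ \Phi^x&=y\Big(u_0C+\frac{2u_1q_1}{r}-2\varepsilon r\Big)+2tF,\end{aligned}$$
where $F$, the flux of the local density $q_2-u_1q_1$, is
$$\begin{aligned}F={}&(u_1+s_1)u_{1,xt}-u_{1,t}u_{1,x}-(2u_1+s_1)(u_0q_1+u_1q_2)+u_0q_2+\tfrac12(u_0^2-u_{0,x}^2)\\&+u_0(u_1^2-u_{1,x}^2+s_1u_1+s_2-s_1^2)+s_1u_{0,x}u_{1,x}-s_1(u_1^3-u_1u_{1,x}^2+2s_1u_1^2+s_2u_1).\end{aligned}$$

These formulas can be checked directly. In each case the coefficients of $y$ form a local conservation law, as do the coefficients of $t$. The remaining terms of $D_t\Phi^t+D_x\Phi^x$ cancel because $\varepsilon r^2=q_n$.

## 6 Concluding remarks

For every CH($n,k$) with $n,k\geq1$, the construction of potentials stops after the Riccati potentials and the single function $\tau$. The proof also explains why one extra law occurs and no more: it corresponds to the one-dimensional centre of the affine algebra $\mathfrak s$.

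The results are local and require $q_n\ne0$. They do not cover the additional parameter values $\sigma_1\ne1$ or $\sigma=0$ that [4] allows in its form of the two-component system, nor the Dym-type systems of [5] with negative $k$. Among non-abelian pseudo-potentials we have treated only those that come from the Lax pair (1.1).
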